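\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\idealm}{\mathfrak m}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Het}{H_{\mathrm{\acute et}}}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\title[$\mu_n$-actions on K3 surfaces]
{Quotients and orders of $\mu_n$-actions on K3 surfaces,
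without local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto described the quotients, and determined the possible orders, of
$\mu_n$-actions on K3 surfaces with rational double points in characteristic
$p$, including the case $p \mid n$. We give a shorter proof of these theorems
which needs no classification of actions on rational double points.
Quotients are treated by duality, symplectic actions by a fixed point formula,
and non-symplectic actions by lifting them to characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP K3 surface} is a proper surface that has at worst rational double
points (RDPs) and has a K3 surface as its minimal resolution. Up to scalar, it
carries exactly one nonzero $2$-form on its smooth locus. An action of the
group scheme $\mu_n$ is \emph{symplectic} if this form is invariant.

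When $n$ is invertible in the base field, a $\mu_n$-action is an automorphism
of order $n$. Nikulin \cite{Ni} in characteristic $0$, and Dolgachev--Keum
\cite{DK} in characteristic $p$, showed that a symplectic one has $n \leq 8$
and counted its fixed points. Keum \cite{Ke} showed that the orders of
arbitrary ones are the integers with $\phi(n) \leq 20$. Matsumoto \cite{Ma}
treated all $n$, and obtained the following two main theorems.

\begin{thm}[Theorem \ref{thm:quotient}] \label{main:quotient}
The quotient of an RDP K3 surface by a symplectic $\mu_n$-action is an RDP K3
surface. In characteristic $p$, the quotient by a non-symplectic
$\mu_p$-action is rational if there is a fixed point. If there is none, then
$p = 2$ and the quotient is an RDP Enriques surface.
\end{thm}

\begin{thm}[Theorems \ref{thm:symplectic} and \ref{thm:orders}]
\label{main:orders}
Fix the characteristic $p$.
\begin{itemize}
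\item $\mu_n$ acts symplectically on some RDP K3 surface exactly when
$n \leq 8$. For $n = 2, \dots, 8$ there are $8,6,4,4,2,3,2$ fixed points,
counted with multiplicity.
\item $\mu_n$ acts on some RDP K3 surface exactly when $\phi(n) \leq 20$ and
$(p,n)$ is not in Table \ref{table:excluded}. In particular $n \leq 66$, and
for $p > 0$ the group scheme $\mu_p$ occurs exactly when $p \leq 19$.
\end{itemize}
\end{thm}

The proofs in \cite{Ma} rest on a case-by-case computation of the actions of
$\mu_p$, $\mu_{p^e}$ and $\mu_n$ on RDPs. The symplectic orders are then found
in four separate cases, starting from the tame one. The list of all orders
further requires crystalline results on heights and Artin invariants, the Tate
conjecture for supersingular K3 surfaces, and results on $\alpha_p$-actions
from a sequel.

In this paper we prove both theorems in full without these tools. The local
classification of \cite[Section 4]{Ma} is neither used nor reproved. Three
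arguments take its place.
\begin{enumerate}
\item The structure sheaf of the quotient is a direct summand of that of $X$.
By duality the quotient has rational singularities, and its canonical sheaf is
another summand. This gives Theorem \ref{main:quotient}.
\item The holomorphic Lefschetz formula holds for $\mu_n$ in every
characteristic as an identity of \emph{complex} numbers. For a symplectic
action its terms are positive. This bounds $n$ and counts the fixed points,
whether or not $p$ divides $n$.
\item A non-symplectic action lifts to the Witt ring, so $\phi(n) \leq 20$ by
Keum's theorem in characteristic $0$. If $p \mid n$, the eigenvalues of order
$n$ of the lifted automorphism come from the root lattice of the
singularities. This accounts for Table \ref{table:excluded}.
\end{enumerate}

Each argument has a classical model. The first is the splitting criterion for
rational singularities (cf.\ \cite{Kov}). The second is Mukai's method over
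$\bC$ \cite[Section 1]{Mu}, combined with a special case of Thomason's
localization theorem \cite{Th}. The third follows Serre's lifting of tame
actions (see \cite[Remark 1.3]{Ke}); tame non-symplectic automorphisms of
smooth K3 surfaces in odd characteristic were lifted by Jang \cite{Ja}. We
compare the two fibers of the lift as in \cite{LM,CLL,Ma2}, and comparing the
transcendental lattice with a definite lattice on the reduction is an idea
found, for example, in \cite{Sh}. Like \cite{Ma}, we use Keum's results on
automorphisms and the Rudakov--Shafarevich theorem. The examples are those of
\cite{Ma}, and we include their verification.

After the preliminaries, Sections \ref{sec:quotient}, \ref{sec:symplectic} and
\ref{sec:orders} carry out (1), (2) and (3). Section \ref{sec:examples}
contains the examples.

\medskip

The base field $k$ is algebraically closed of characteristic $p \geq 0$. As in
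\cite{Ma}, all actions are faithful.

\section{Preliminaries} \label{sec:prelim}

\subsection{Rational singularities} \label{subsec:rational}

Let $Y$ be a normal surface and $\rho \colon \tilde Y \to Y$ its minimal
resolution. We use the following standard facts
(see \cite{Li}, \cite[Chapters 3--4]{Ba}, \cite[2.77 and 10.4]{Kol}).

The singularities of $Y$ are rational if and only if
$\rho_* \omega_{\tilde Y} = \omega_Y$, and then
$H^i(\tilde Y, \cO) = H^i(Y, \cO)$. One has
$K_{\tilde Y} \equiv \rho^* K_Y - \Delta$ with $\Delta$ an effective
exceptional $\bQ$-divisor. The surface $Y$ has at worst RDPs if and only if
$\Delta = 0$, if and only if its singularities are rational and $\omega_Y$ is
invertible. In that case $\omega_{\tilde Y} = \rho^* \omega_Y$, the
singularities are hypersurface singularities, and $\tilde Y$ is reached by
repeatedly blowing up singular points, through surfaces with only RDPs. A
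proper surface with rational singularities is projective.

\subsection{Weights}

Let $X$ be an RDP K3 surface with an action of $G = \mu_n$. The quotient map
$\pi \colon X \to Y = X/G$ is finite, and $Y$ is a normal projective surface.
The action amounts to a grading by \emph{weights},
\[
\pi_* \cO_X = \bigoplus_{i \in \bZ/n\bZ} \cA_i, \qquad \cA_0 = \cO_Y ,
\]
and faithfulness means that every $\cA_i$ is nonzero. Equivariant coherent
sheaves on $X$ are the same as graded coherent $\pi_* \cO_X$-modules.

A closed point $w$ is \emph{fixed} if all homogeneous functions of nonzero
weight vanish at $w$. The ideal $\idealm_w$ is then homogeneous, so the action
extends to the blow-up at $w$.

Let $a \in \bZ/n\bZ$ be the weight of the line
$H^0(X^{\sm}, \Omega^2) = H^0(X, \omega_X)$. The action is symplectic if and
only if $a = 0$.

\begin{lem} \label{lem:weight}
$H^1(X, \cO_X) = 0$, and $H^2(X, \cO_X)$ is a line of weight $-a$.
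\end{lem}

\begin{proof}
The dimensions are those of $\tilde X$. The trace $H^2(X, \omega_X) \to k$ is
canonical and commutes with base change \cite[Theorem 3.6.5]{Co}, so it is
preserved by $G(S)$ for every $k$-scheme $S$. Hence Serre duality is
equivariant.
\end{proof}

\subsection{A fixed point formula}

Let $\zeta \in \bC$ be any primitive $n$-th root of unity. For a
finite-dimensional graded vector space $V$, put
$\ch V = \sum_i (\dim V_i) \zeta^i$.

\begin{prop} \label{prop:lefschetz}
Suppose that each fixed point $w$ is a smooth point of $X$, and that the
weights $i_w, j_w$ of $\idealm_w/\idealm_w^2$ are nonzero. Then there are
finitely many fixed points, $i_w + j_w = a$, and
\begin{equation} \label{eq:lefschetz}
1 + \zeta^{-a} = \sum_{w} \frac{1}{(1 - \zeta^{i_w})(1 - \zeta^{j_w})} .
\end{equation}
\end{prop}

\begin{proof}
Take homogeneous local coordinates $x,y$ at $w$. They vanish at all nearby
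fixed points, so $w$ is isolated. Comparing $dx \wedge dy$ with the global
$2$-form at $w$ gives $i_w + j_w = a$.

For a closed subset $C \subset Y$, consider the Grothendieck group of graded
coherent $\pi_* \cO_X$-modules supported in $C$. Shifting weights makes it a
$\bZ[\bZ/n\bZ]$-module. Let $K(C)$ be its base change to $\bQ(\zeta)$. If $C$
contains the image of a non-fixed point, then over some open $U \subset Y$
meeting $C$ there is a unit of some weight $i \neq 0$. In the localization
sequence
\[
K(C \setminus U) \to K(C) \to K(C \cap U) \to 0 ,
\]
whose last term is formed on $U$, this unit identifies each module on $U$ with
its shift by $i$. So the last term is killed by $1 - \zeta^i$, and is zero. By
Noetherian induction, $K(Y)$ is spanned by sheaves supported at fixed points.
Hence $[\cO_X] = \sum_w c_w [k(w)]$ for some $c_w \in \bQ(\zeta)$.

Since $w$ is smooth, $\cF \mapsto \sum_i (-1)^i \ch \Tor_i^{\cO_X}(\cF, k(w))$
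is a well-defined additive function. Applying it, and using the Koszul
resolution of $k(w)$, we get $1 = c_w (1 - \zeta^{i_w})(1 - \zeta^{j_w})$.
Applying $\cF \mapsto \sum_i (-1)^i \ch H^i(X, \cF)$ instead, we get
$1 + \zeta^{-a} = \sum_w c_w$ by Lemma \ref{lem:weight}.
\end{proof}

\section{\texorpdfstring{$\mu_n$}{mu\_n}-quotients of RDP K3 surfaces}
\label{sec:quotient}

\begin{thm}[{\cite[Theorem 1.1]{Ma}}] \label{thm:quotient}
Let $\mu_n$ act on an RDP K3 surface $X$, with quotient $Y$.
\begin{enumerate}
\item If the action is symplectic, then $Y$ is an RDP K3 surface.
\item Suppose that $n = p$ and the action is non-symplectic. If there is no
fixed point, then $Y$ is an RDP Enriques surface and $p = 2$. Otherwise $Y$ is
rational.
\end{enumerate}
\end{thm}

\begin{lem} \label{lem:duality}
For any $\mu_n$-action on $X$, we have $\omega_Y \cong \cA_{-a}$, and $Y$ has
rational singularities.
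\end{lem}

\begin{proof}
Duality for $\pi$ gives $\pi_* \omega_X = \bigoplus_i \sHom(\cA_i, \omega_Y)$.
As a $\pi_* \cO_X$-module, this is freely generated by a global section
$\omega$. The space of sections of the $i$-th summand is dual to
$H^2(Y, \cA_i)$, so by Lemma \ref{lem:weight} the section $\omega$ lies in the
summand $i = -a$. Then $\cA_j \omega$ lies in the summand $i = -a-j$, and
equals it because $\omega$ generates. For $j = -a$ this says
$\cA_{-a} \cong \omega_Y$.

Choose a resolution $X' \to X$ such that $f \colon X' \to Y$ factors through
$\rho \colon \tilde Y \to Y$. As $X$ has rational singularities,
$f_* \omega_{X'} = \pi_* \omega_X$. The trace map
$f_* \omega_{X'} \to \omega_Y$ is thus the projection to the summand $i = 0$,
and is surjective. It factors through
$\rho_* \omega_{\tilde Y} \subset \omega_Y$, so this inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
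By Lemma \ref{lem:duality}, $H^i(\tilde Y, \cO)$ is the weight $0$ part of
$H^i(X, \cO_X)$. In particular $H^1(\tilde Y, \cO) = 0$.

(1) Here $\omega_Y \cong \cO_Y$. So $Y$ has only RDPs and $\omega_{\tilde Y}$
is trivial. Hence $\tilde Y$ is a K3 surface.

(2) Here $H^2(\tilde Y, \cO) = 0$. Suppose that there is no fixed point. Then
locally on $Y$ there is a unit of nonzero weight, and its powers have all
weights. So the $\cA_i$ are invertible and $\cA_i^{\otimes p} \cong \cO_Y$.
Therefore $Y$ has only RDPs, and $K_{\tilde Y}$ has order exactly $p$. A smooth
surface with $K \equiv 0$ and $\chi(\cO) = 1$ is an Enriques surface, and has
$2K \sim 0$ \cite{BM}. Thus $p = 2$.

It remains to show that there is no fixed point if $Y$ is not rational. In
that case Castelnuovo's criterion shows that $|2K_{\tilde Y}|$, and hence
$|2K_Y|$, is nonempty. The nonzero multiplication map
$\cA_{-a}^{\otimes p} \to \cO_Y$ shows that $|{-pK_Y}|$ is also nonempty. So
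$K_Y$ is torsion, and $K_{\tilde Y} \equiv -\Delta$ forces $\Delta = 0$. Hence
$\cA_{-a} \cong \omega_Y$ is a torsion invertible sheaf, and the multiplication
map is an isomorphism. The local generators of $\cA_{-a}$ are then units of
nonzero weight, so no point is fixed.
\end{proof}

\section{Orders of symplectic \texorpdfstring{$\mu_n$}{mu\_n}-actions}
\label{sec:symplectic}

Blow up fixed RDPs repeatedly until all fixed points are smooth. As in
\cite[Section 4.3]{Ma}, the \emph{multiplicity} of a fixed point of $X$ is the
number of fixed points lying over it on the resulting surface.

\begin{thm}[{\cite[Theorems 1.2 and 7.1]{Ma}}] \label{thm:symplectic}
Let $\mu_n$, $n > 1$, act symplectically on an RDP K3 surface $X$.
\begin{enumerate}
\item We have $n \leq 8$.
\item For $n = 2,3,4,5,6,7,8$, the number of fixed points with multiplicity is
$N = 8,6,4,4,2,3,2$ respectively.
\item If the fixed points $w$ are smooth, then the weights of
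$\bigoplus_w \idealm_w/\idealm_w^2$ are the elements of $(\bZ/n\bZ)^*$, each
occurring $2N/\phi(n)$ times.
\end{enumerate}
Conversely, every $n \leq 8$ occurs in every characteristic.
\end{thm}

\begin{proof}
The blow-ups do not change the $2$-form, so we may assume that the fixed
points are smooth. The weights at a fixed point $w$ are then $\pm j_w$ for some
$j_w$. All weights of $\hat\cO_{X,w}$ are multiples of $j_w$, so faithfulness
gives $j_w \in (\bZ/n\bZ)^*$. Formula \eqref{eq:lefschetz} becomes
\begin{equation} \label{eq:positive}
2 = \sum_w |1 - \zeta^{j_w}|^{-2} .
\end{equation}
In particular there is a fixed point $w$. Choose $\zeta$ with
$\zeta^{j_w} = e^{2\pi i/n}$. The term of $w$ then exceeds $(n/2\pi)^2$. Hence
$n^2 < 8\pi^2 < 81$, which proves (1).

For (2) and (3) we count the points of each type $\pm j$. If $n = 2,3,4,6$,
there is only one type, and each term of \eqref{eq:positive} is
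$\frac14, \frac13, \frac12, 1$ respectively. If $n = 5$ (resp.\ $n = 8$), the
two types contribute $(5 \pm \sqrt5)/10$ (resp.\ $1 \pm \sqrt2/2$), so each
occurs twice (resp.\ once). Let $n = 7$. Any given type contributes more than
$1$ for a suitable $\zeta$, so it occurs at most once. The contributions of
the three types add up to $2$, because
$\sum_{j=1}^{n-1} |1 - \zeta^j|^{-2} = (n^2-1)/12$. So each occurs exactly
once.

Existence is shown in Section \ref{subsec:ex-symplectic}.
\end{proof}

\section{Orders of arbitrary \texorpdfstring{$\mu_n$}{mu\_n}-actions}
\label{sec:orders}

\begin{thm}[{\cite[Theorem 8.2]{Ma}}] \label{thm:orders}
Some RDP K3 surface over $k$ admits a $\mu_n$-action if and only if
$\phi(n) \leq 20$ and $(p,n)$ is not in Table \ref{table:excluded}.
\end{thm}

\begin{table}[ht]
\caption{Orders with $\phi(n) \leq 20$ that do not occur}
\label{table:excluded}
\begin{tabular}{ll}
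\toprule
$p$ & $n$ \\
\midrule
$2$  & $34, 40, 44, 48, 50, 54, 66$ \\
$3$  & $27, 33, 48, 54, 66$ \\
$5$  & $25, 40, 50$ \\
$11$ & $33, 66$ \\
\bottomrule
\end{tabular}
\end{table}

We recall what we need about smooth K3 surfaces.

\begin{thm} \label{thm:known}
\begin{enumerate}
\item \textup{\cite[Theorems 1.1, 1.2]{Ke}} A positive integer $n$ invertible
in $k$ is the order of an automorphism of a K3 surface over $k$ if and only if
$\phi(n) \leq 20$.
\item \textup{\cite[Theorem 1.4, Proposition 2.1]{Ke}} The automorphism group
of a K3 surface acts faithfully on $\Het^2(-, \bQ_\ell)$, $\ell \neq p$, with
characteristic polynomials in $\bZ[t]$. (For $p = 0$ this is classical.)
\item \textup{\cite[Theorem 7]{RS}} A K3 surface has no nonzero global vector
field; equivalently, it has no nonzero global $1$-form.
\end{enumerate}
\end{thm}

\subsection{Lifting non-symplectic actions} \label{subsec:lift}

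In this subsection $p > 0$, $W$ is the ring of Witt vectors of $k$, and
$G = \mu_n$ acts non-symplectically on an RDP K3 surface $X$.

\begin{prop} \label{prop:lift}
The surface $X$ with its action lifts to a flat projective $W$-scheme $\cX$
with a $\mu_n$-action.
\end{prop}

\begin{proof}
Since $X$ is a normal local complete intersection, its cotangent complex is
the sheaf $\Omega^1_X$, and this sheaf is torsion-free. So
$H^0(X, \Omega^1_X)$ injects into $H^0(\tilde X, \Omega^1) = 0$. As
$\omega_X \cong \cO_X$, Serre duality gives $\Ext^2(\Omega^1_X, \cO_X) = 0$.

Let $X_m$ be an equivariant flat lift over $W/p^m$. Lifting it equivariantly
to $W/p^{m+1}$ means deforming the flat representable morphism
$[X_m/G] \to BG$. The obstruction lies in $\Ext^2$ of the cotangent complex of
this morphism \cite[Theorem 1.4]{Ol}. Since taking $G$-invariants is exact,
that group is $\Ext^2(\Omega^1_X, \cO_X)^G = 0$. So we obtain a compatible
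system $(X_m)_m$.

The quotients $X_m/G$ are flat lifts of $Y$, and $H^2(Y, \cO_Y) = 0$ by Lemma
\ref{lem:weight}, because $a \neq 0$. Thus an ample line bundle on $Y$ lifts
compatibly to all $X_m/G$. Its pullbacks to the $X_m$ are ample. By
Grothendieck's existence theorem, the formal scheme and the action are
algebraizable.
\end{proof}

By \cite[Theorems 1--3]{Ar}, $\cX$ has a simultaneous resolution over the
valuation ring $W'$ of some finite extension of $W[1/p]$. This is a smooth
proper algebraic space $\cZ$ over $W'$ with a morphism
$f \colon \cZ \to \cX_{W'}$ that is the minimal resolution on each geometric
fiber. We enlarge $W'$ to contain the $n$-th roots of unity. The special fiber
of $\cZ$ is $\tilde X$, so its geometric generic fiber $Z$ is a K3 surface.
The cyclic group $\mu_n(W')$ acts on $Z$. This action is faithful, since the
weight spaces of $\cO_{\cX}$ are nonzero and flat over $W$.

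For $\ell \neq p$, smooth proper base change gives an isometry
\[
H_\ell := \Het^2(\tilde X, \bQ_\ell(1)) \cong \Het^2(Z, \bQ_\ell(1)) .
\]
For a singular point $w \in X$, let $R_w \subset \Pic(\tilde X)$ be the
negative definite irreducible root lattice spanned by the exceptional curves
over $w$. Put $R = \bigoplus_w R_w$.

\begin{lem} \label{lem:graph}
Let $g \in \mu_n(W')$, and let $h \in \mu_n(k)$ be its reduction, acting on
$X$ and $\tilde X$. There are integers $b_{E,E'}$, independent of $\ell$, with
\[
g^* v = h^* v + \sum_{E,E'} b_{E,E'} \, (v \cdot E') \, E
\qquad (v \in H_\ell),
\]
where $E$ and $E'$ run over exceptional curves lying over $w$ and $h(w)$
respectively, for some $w$.

Consequently $g^*$ induces isometries $R_{h(w)} \to R_w$ independent of
$\ell$, and it agrees with $h^*$ on $R^\perp$. If $h = 1$, then $g^*$ acts
trivially on each discriminant group $R_w^*/R_w$.
\end{lem}

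\begin{proof}
Let $\Gamma \subset \cZ \times_{W'} \cZ$ be the closure of the graph of $g$ on
the generic fiber. Its points $(z,z')$ satisfy $f(z') = g f(z)$. So its special
fiber, which has pure dimension $2$, is supported on the graph of $h$ and the
surfaces $E \times E'$. The graph of $h$ has multiplicity one, because $f$ is
an isomorphism over the smooth locus. The formula follows, since cycle classes
commute with specialization (for algebraic spaces, see \cite[Section 5]{LM}).
The other assertions are read off from the formula.
\end{proof}

\subsection{Isometries and automorphisms of large order}

\begin{lem} \label{lem:roots}
Let $\gamma$ be an isometry of an irreducible ADE root lattice of rank
$m \leq 21$, having an eigenvalue of order $d$. Then $\phi(d) \leq m$, and the
following hold.
\begin{enumerate}
\item If $m \geq 9$ and $d \geq 23$, then $d$ is even and $d \leq 42$. If in
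addition $d = 40$, then $m \geq 20$.
\item If $m = 4$ and $\gamma$ is trivial on the discriminant group, then
$d \neq 8$.
\item If the lattice is $E_8$, then $d \neq 16$.
\end{enumerate}
\end{lem}

\begin{proof}
The characteristic polynomial is rational, so $\phi(d) \leq m$.

(1) An isometry of $A_m$ is, up to sign, a permutation of $m+1$ letters. So
either $d \leq m+1$, or $d$ is twice an odd number $\leq m+1$. An isometry of
$D_m$ is a signed permutation, so $d \mid 2c$ for some $c \leq m$.

(2) Here $\gamma$ is in the Weyl group of $A_4$ or $D_4$. Neither has an
element of order $8$: a signed permutation of four letters of order $8$ has an
odd number of sign changes.

(3) Here $\gamma$ is in the Weyl group, so $d$ divides one of the degrees $2$,
$8$, $12$, $14$, $18$, $20$, $24$, $30$ \cite[Theorem 3.4]{Sp}.
\end{proof}

The next lemma concerns characteristic $0$ only. Its first part is an
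eigenvalue count of the kind used in \cite{Ke}, and the case $n = 40$ is also
treated in \cite{Ke2}.

\begin{lem} \label{lem:pure}
Let $g$ be an automorphism of a complex projective K3 surface $Z$, of order
$n \in \{25,27,33,34,40,44,48,50,54,66\}$. Then $g$ multiplies the $2$-form by
a primitive $n$-th root of unity.
\end{lem}

\begin{proof}
Let $\varepsilon$ be the multiplier, and suppose that it is not primitive.
Then some $\sigma \in \langle g \rangle$ of prime order $q$ is symplectic. By
Theorem \ref{thm:symplectic}, $q \in \{2,3,5\}$ and $\sigma$ has
$N = 24/(q+1)$ fixed points. Write
$H^*(Z, \bC) = V_0 \oplus \dots \oplus V_{q-1}$ for its eigenspaces, with
$V_0$ the invariant part.

Let $\tau \in \langle g \rangle$ have order prime to $q$. By Galois
conjugation, $\tau$ has the same trace on $V_1, \dots, V_{q-1}$. The
topological Lefschetz formula for $\sigma\tau$ therefore reads
$\operatorname{tr}(\tau | V_0) - \operatorname{tr}(\tau | V_1)
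= \#(\Fix(\sigma) \cap \Fix(\tau))$.
So, as representations of $\langle \tau \rangle$,
\begin{equation} \label{eq:perm}
V_0 \cong V_1 \oplus \bC[\Fix(\sigma)], \qquad
H^*(Z, \bC) \cong V_1^{\oplus q} \oplus \bC[\Fix(\sigma)] .
\end{equation}
Thus $V_1$ and $\bC[\Fix(\sigma)]$ both have dimension $N$ and a rational
character. As the action on cohomology is faithful, every prime power
$s \mid n$ prime to $q$ satisfies $\phi(s) \leq N$.

The Sylow $q$-subgroup of $\langle g \rangle$, of order $q^e$ say, acts
faithfully on the lattice $V_0^\perp \cap H^2(Z, \bZ)$. So
$\phi(q^e) \leq (q-1)N$, which rules out $q^e = 25, 27$. For $q = 2$ this
lattice is $E_8(-2)$ \cite[Theorem 5.7]{Mo}, so Lemma \ref{lem:roots}(3) rules
out $q^e = 16$. These restrictions on $s$ and $q^e$ leave only $n = 40$.

Suppose that $g^{20}$ is symplectic, and take $q = 2$. The eigenvalues of $g$
on $V_1$ have order $8$ or $40$, hence order $8$ because $\phi(40) > 8$. So
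$\tau = g^8$ is trivial on $V_1$. By \eqref{eq:perm}, its orbits on
$\Fix(\sigma)$ have lengths $5,1,1,1$, and it has just four eigenvalues
different from $1$. A symplectic automorphism of order $5$ has sixteen, so
$\tau$ is not symplectic. Hence the order of $\varepsilon$ is divisible by
$5$, and $\varepsilon$ has at most four conjugates. This means that
$\varepsilon^{10} = 1$, so $g^{10}$ is symplectic of order $4$. Its four fixed
points form a $\tau$-stable subset of $\Fix(\sigma)$, which is impossible.

In the remaining case $q = 5$, and $\varepsilon$ has order $8$. At a fixed
point $w$ of $g$, the cotangent eigenvalues $x_w, y_w$ have orders divisible by
$5$, and $x_w y_w = \varepsilon$. We label them so that $x_w^{20} = 1$ and
$y_w$ has order $40$. Multiplying \eqref{eq:lefschetz} by $1 - \varepsilon$
gives
\[
\varepsilon^{-1} - \varepsilon
= \sum_w \Bigl( \frac{1}{1 - x_w} + \frac{1}{1 - y_w} - 1 \Bigr).
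\]
Subtracting the conjugate under $\zeta_{40} \mapsto -\zeta_{40}$, we get
$\varepsilon^{-1} - \varepsilon = \sum_w y_w/(1 - y_w^2)$. Now take the trace
from $\bQ(\zeta_{40})$ to $\bQ(\zeta_8)$. The left side gives $\pm 4\sqrt{-2}$.
If $\eta$ is the component of $y_w$ of order $8$, then the term of $w$ gives
\[
\sum_{\alpha^5 = 1,\ \alpha \neq 1} \frac{\alpha\eta}{1 - \alpha^2\eta^2}
= \frac{5\eta^5}{1 - \eta^{10}} - \frac{\eta}{1 - \eta^2}
= \frac{-6}{\eta^{-1} - \eta} = \pm 3\sqrt{-2} .
\]
This is a contradiction, since $3 \nmid 4$.
\end{proof}

\subsection{The list of orders}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
If $n$ is invertible in $k$, this is Theorem \ref{thm:known}(1). So let
$p \mid n$. Existence is shown in Section \ref{subsec:ex-nonsymplectic}.

Conversely, let $\mu_n$ act on $X$. By Theorem \ref{thm:symplectic} we may
assume that the action is non-symplectic. Section \ref{subsec:lift} provides a
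K3 surface $Z$ in characteristic $0$, on which a generator $g$ of $\mu_n(W')$
acts with order $n$. Hence $\phi(n) \leq 20$.

Suppose that $(p,n)$ is in Table \ref{table:excluded}. Passing to a subgroup
scheme, we may assume that no proper divisor of $n$ is in the same row. (The
action stays non-symplectic, since $n > 8$.) Note that $\phi(n) \geq 16$. The
reduction $h$ of $g$ has order $r$, the prime-to-$p$ part of $n$. By the
Lefschetz principle we regard $Z$ as a complex surface.

\medskip
\emph{Two quadratic spaces.}
Let $T \subset H^2(Z, \bQ)$ and $T' \subset R \otimes \bQ$ be the kernels of
$\Phi_n(g^*)$, where $\Phi_n$ is the cyclotomic polynomial. By Lemma
\ref{lem:pure}, $T \otimes \bC$ contains the $2$-form. Also $T$ is orthogonal
to an invariant ample class, and $2\phi(n) > 22$. So $T$ has dimension
$\phi(n)$ and signature $(2, \phi(n) - 2)$. By Lemma \ref{lem:graph}, the order
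of $g^*$ on $R^\perp$ divides $r < n$. Hence
\[
T \otimes \bQ_\ell \cong T' \otimes \bQ_\ell \qquad \text{for all } \ell \neq p .
\]
But $T'$ is negative definite, so $T$ and $T'$ have opposite Hasse invariants
at the real place. By the product formula \cite[Chapter IV, \S 3]{Se},
\begin{equation} \label{eq:hasse}
T \otimes \bQ_p \not\cong T' \otimes \bQ_p .
\end{equation}

This excludes $(p,n) = (5,40)$ and $(3,48)$. Indeed, put $\theta = (g^*)^{10}$
in the first case and $\theta = (g^*)^6 - (g^*)^{-6}$ in the second. On both
$T$ and $T'$ this operator is skew-adjoint, with $\theta^2 = -1$ and
$\theta^2 = -2$ respectively. These numbers are squares in $\bQ_p$, and the two
eigenspaces of $\theta$ are totally isotropic. So $T$ and $T'$ are both
hyperbolic over $\bQ_p$, contrary to \eqref{eq:hasse}.

\medskip
\emph{The singularities.}
Since $T'$ is irreducible under $g^*$, it lies in the span of the $R_w$ for a
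single $h$-orbit of singular points. Let $c$ be the length of this orbit, and
$m$ the rank of these $R_w$. Then $(g^*)^c$ has an eigenvalue of order $n/c$ on
$R_w$, so
\[
c \mid r, \qquad c \, \phi(n/c) \leq cm \leq 21 .
\]
If $c = 1$, Lemma \ref{lem:roots}(1) gives $n \in \{34, 40\}$. For $c > 1$ we
use the inequality above. In the cases not yet excluded, the outcome is that
$p = 2$ and $(n,c,m)$ is one of the following.
\[
\begin{array}{c|ccccc|cc}
n & 34 & 40 & 50 & 54 & 54 & 40 & 34 \\
c & 1 & 1 & 5 & 3 & 9 & 5 & 17 \\
m & \geq 16 & \geq 20 & 4 & \geq 6 & 2 & 4 & 1
\end{array}
\]

In the first five cases $r$ is a prime power and $cm + \phi(r) > 22$. By
Theorem \ref{thm:known}(2), $h^*$ has at least $\phi(r)$ eigenvalues of order
$r$ on $H_\ell$. So one of them occurs on the span of the $cm$ exceptional
curves over the orbit. Then $h^c$ acts on the Dynkin diagram of $w$ with order
$r/c$, which is $17, 5, 5, 9, 3$ respectively. No connected Dynkin diagram has
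an automorphism of order greater than $3$, and $A_2$ has none of order $3$.

In the sixth case $h^5 = 1$. By Lemma \ref{lem:graph} for $g^5$, the isometry
$(g^*)^5$ is trivial on $R_w^*/R_w$. It has an eigenvalue of order $8$,
contrary to Lemma \ref{lem:roots}(2).

In the last case $(g^*)^2$ has order $17$ and permutes $17$ orthogonal roots
cyclically. So $T'$ is $A_{16} \otimes \bQ$ with its form multiplied by a
scalar. On the other side, $T$ is the orthogonal complement of the invariants
of $(g^*)^2$. So the even lattice $L = T \cap H^2(Z, \bZ)$ is unimodular over
$\bZ[1/17]$, and its determinant, being positive, is a power of $17$. Since
$\det A_{16} = 17$ and $17$ is a square in $\bZ_2$, both $L$ and $A_{16}$
become even unimodular $\bZ_2$-lattices of rank $16$ and square determinant.
An even unimodular $\bZ_2$-lattice is a sum of hyperbolic planes and at most
one copy of $A_2$, and here the determinant forbids $A_2$. So $T$ and $T'$ are
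both hyperbolic over $\bQ_2$, contrary to \eqref{eq:hasse}.
\end{proof}

\section{Examples} \label{sec:examples}

An action of $\mu_n$ restricts to $\mu_d$ for $d \mid n$, so it suffices to
realize the orders that are maximal under divisibility. The monomials and
weights below are taken from \cite[Section 9]{Ma}. Many of the non-symplectic
examples are attributed there to Brandhorst, Keum, Kond\=o and Oguiso.

\subsection{Symplectic actions} \label{subsec:ex-symplectic}

Take $f$ from Table \ref{table:symplectic}, and consider the quartic
$F = wxyz + s f = 0$. All its monomials have weight $0$. The $2$-form is the
residue of
$(wxyz/F) \, d\log\frac{x}{w} \wedge d\log\frac{y}{w} \wedge d\log\frac{z}{w}$,
so it has weight $0$ too. We show that in every characteristic the quartic has
only RDPs for general $s$.

\begin{table}[ht]
\caption{Symplectic actions on $wxyz + sf = 0$} \label{table:symplectic}
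\begin{tabular}{lll}
\toprule
$n$ & $f$ & weights of $w,x,y,z$ \\
\midrule
$5$ & $w^3x + x^3z + z^3y + y^3w + w^2z^2 + x^2y^2$ & $1,2,3,4$ \\
$6$ & $w^4 + wy^3 + x^3z + z^4 + x^2y^2$ & $0,1,2,3$ \\
$7$ & $w^4 + x^3z + z^3y + y^3x$ & $0,1,2,4$ \\
$8$ & $w^4 + x^4 + y^3z + yz^3$ & $0,2,1,5$ \\
\bottomrule
\end{tabular}
\end{table}

Each $f$ vanishes identically on no edge of the tetrahedron $wxyz = 0$, and
vanishes to order at most one at each vertex. Let $P$ be a singular point of
the quartic over the algebraic closure of $k((s))$. Its specialization $P_0$
at $s = 0$ lies on an edge, say on $x = y = 0$ in the chart $w = 1$. From
$F - xF_x = s(f - xf_x)$ we get $f(P_0) = 0$. There are finitely many such
$P_0$, so the singular locus is finite.

We claim that $s/z(P)$ specializes to $0$. This is clear if $P_0$ is not a
vertex. If it is, we may assume $f_x(P_0) \neq 0$, and the claim follows from
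$F_x = yz + sf_x = 0$. Now restrict the quadratic part of $F$ at $P$ to the
plane $z = z(P)$, and divide by $z(P)$. By the claim, the result specializes to
the product of the two coordinates, so it is nondegenerate. Hence $P$ is an
RDP of type $A$. These conditions are open, so they also hold for general
$s \in k$.

\subsection{Non-symplectic actions} \label{subsec:ex-nonsymplectic}

Every $n$ allowed by Theorem \ref{thm:orders} and divisible by $p$ divides an
order listed for $p$ in Table \ref{table:nonsymplectic}. The first group
consists of Weierstrass surfaces $y^2 = x^3 + A(t)x + B(t)$ over $\bP^1$, with
coefficients $s^8A(1/s)$ and $s^{12}B(1/s)$ in the chart $s = 1/t$. They are
smooth along the zero section. The second group consists of two double planes
and a quartic. Each equation is homogeneous for the given weights modulo $n$,
and the actions are faithful. All these surfaces have trivial dualizing sheaf
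and $H^1(\cO) = 0$, so we need only check that their singularities are RDPs.

\begin{table}[ht]
\caption{Non-symplectic actions with $p \mid n$} \label{table:nonsymplectic}
\begin{tabular}{llll}
\toprule
$p$ & $n$ & equation & weights of $x,y,t$ \\
\midrule
$2,19$  & $38$ & $y^2 = x^3 + t^7x + t$      & $2,3,6$ \\
$17$    & $34$ & $y^2 = x^3 + t^7x + t^2$    & $4,23,6$ \\
$2,13$  & $26$ & $y^2 = x^3 + t^5x + t$      & $2,3,6$ \\
$11$    & $44$ & $y^2 = x^3 + x + t^{11}$    & $22,11,2$ \\
$7$     & $42$ & $y^2 = x^3 + t^7x + 1$      & $14,21,4$ \\
$7$     & $28$ & $y^2 = x^3 + x + t^7$       & $14,7,2$ \\
$2,3,5$ & $60$ & $y^2 = x^3 + t^{11} - t$    & $2,3,6$ \\
$3$     & $42$ & $y^2 = x^3 + t^8 - t$       & $2,3,6$ \\
$2,3$   & $36$ & $y^2 = x^3 + t^7 - t$       & $2,3,6$ \\
$3$     & $24$ & $y^2 = x^3 + t^{10} - t^2$  & $2,3,3$ \\
$2$     & $24$ & $y^2 = x^3 + t^9 + t^5$     & $2,3,6$ \\
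$2$     & $32$ & $y^2 = x^3 + t^2x + t^{11}$ & $18,11,2$ \\
\midrule
$p$ & $n$ & equation & weights of $w,x,y,z$ \\
\midrule
$2$ & $42$ & $w^2 = x^5y + y^5z + z^5x$    & $-1,0,-2,8$ \\
$2$ & $22$ & $w^2 = x^5y + y^5z + xy^2z^3$ & $-1,0,-2,8$ \\
$2$ & $28$ & $w^4 = x^3y + y^3z + z^3x$    & $0,1,-3,9$ \\
\bottomrule
\end{tabular}
\end{table}

For $p \geq 5$ the discriminant is nonzero, and at no point of $\bP^1$ do $A$
and $B$ vanish to orders $\geq 4$ and $\geq 6$ respectively. So the Weierstrass
model is minimal, and has only RDPs.

Suppose that $p \in \{2,3\}$ and $A = 0$. In each case $dB/dt$ has degree at
least $6$, and its zeros have multiplicity at most $4$. Near any point of
$\bP^1$, with local parameter $u$, we absorb the $p$-th powers in $B$ into
$y^2$ or $x^3$. The equation becomes $y^2 = x^3 + u^j \cdot (\text{unit})$ with
$j \leq 5$ and $p \nmid j$. This is smooth or an RDP.

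The six remaining cases have $p = 2$. Locally they have the form $v^2 = f$ or
$v^4 = f$, with $f$ a polynomial in two variables. The singular points lie over
the critical points of $f$, and are of type $A_1$ or $A_3$ wherever the mixed
second derivative of $f$ is nonzero. Differentiating, one finds just three
other critical points, namely the origins of
\[
x^3 + s^3x + s^{11}, \qquad x(x+t)^2 + t^{11}, \qquad xy^2 + y^5 + x^5y ,
\]
for $n = 26, 32, 22$ respectively. The first gives an RDP of type $E_7$. The
other two are isolated, and their cubic terms have two distinct linear
factors, so they give RDPs of type $D$ \cite[Section 24]{Li}.

\end{document}
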